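\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}

\newcommand{\dA}{{\cal A}}
\newcommand{\dB}{{\cal B}}
\newcommand{\dF}{{\cal F}}
\newcommand{\dH}{{\cal H}}
\newcommand{\dN}{{\cal N}}
\newcommand{\dO}{{\cal O}}
\newcommand{\gO}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\aloc}{\dA_{\rm loc}}
\newcommand{\complex}{{\bf C}}
\newcommand{\reals}{{\bf R}}
\newcommand{\Rd}{\reals^{1+s}}
\newcommand{\id}{{\rm id}}
\newcommand{\Halmos}{\quad\hfill$\Box$}

\title{An Elementary Proof of the Empty-Intersection Theorem
for Local Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing
\maketitle

\begin{abstract}
Kuckert's empty-intersection theorem provides every nontrivial local
observable in at least 1+2 spacetime dimensions with a nonempty
localization region. A short proof is given, under the original
assumptions, that uses neither the Jost-Lehmann-Dyson representation
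nor Asgeirsson's lemma. One explicit integral and some linear
inequalities split the wave associated with a commutator function into
a retarded and an advanced part. If the wedges under consideration
have no common point, each part solves the wave equation by itself
and therefore vanishes.
\end{abstract}

\section{Introduction}

A net of observables \cite{Haa92} specifies which measurements can be
made in a given region of spacetime. If one wants to assign a region
to a given observable instead, one may intersect all closed wedges in
which it can be measured. Kuckert's {\em empty-intersection theorem}
(\cite{Kuc00}, Thm.~3.1.5 and Cor.~3.1.6) ensures that something is
left over: in at least 1+2 dimensions, a local observable that is
localized in each of several wedges whose closures have no common
point is a multiple of the identity. The case of two double cones is
due to Landau \cite{Lan69}, and the case of one double cone and one
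wedge was treated in \cite{Kuc97}.

The proof in \cite{Kuc00} rests on the support theorem of Jost, Lehmann
and Dyson \cite{JL57,Dys58,Ara63}. This theorem does not apply directly
to a union of wedges, so the union is first enlarged by means of
Asgeirsson's lemma and an analysis of timelike convex regions in a
family of cylindrical spacetimes. A second route, reported in
\cite{Kuc00}, goes through Theorem~3.6 in the long study \cite{TW98} by
Thomas and Wichmann, which is written for 1+3 dimensions.

The proof below needs none of this. A wedge is defined by two linear
inequalities. The main observation is that a commutator function which
vanishes in two wedges and in the spacelike complement of a double
cone also vanishes wherever the {\em first} inequality of one wedge
and the {\em second} inequality of the other hold. The same is true of
its extension to a solution of the wave equation. For any number of
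wedges, this confines the wave to the union of two closed sets, one
bounded towards the past and one bounded towards the future. The
hypothesis of the theorem says precisely that these two sets are
disjoint, and uniqueness in the Cauchy problem completes the argument.

Section \ref{notation} fixes the setting, and Section \ref{tools}
contains two lemmas on Fourier transforms. The observation just
described and the theorem are proved in Section \ref{empty}. Section
\ref{localization}, which the proof does not need, recovers the
consequences for localization regions. The Conclusion says which
ingredients come from earlier work.

\section{Preliminaries}

\subsection{Notation and assumptions}\label{notation}

Let $s\geq2$. To each bounded open region $\dO\subset\Rd$, the net $\dA$
assigns a unital C$^*$-algebra $\dA(\dO)$ of operators in a Hilbert space
$\dH$. The assignment preserves inclusions, and the algebras of spacelike
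separated regions commute. The union of these algebras is $\aloc$. The
algebra of an unbounded open region is generated by those of its
bounded open subregions. As in \cite{Kuc00}, the following is assumed.
\begin{quote}
{\bf (A) Translation covariance.} A strongly continuous unitary
representation $U(x)=\int e^{ipx}\,dE(p)$ of $\Rd$ satisfies
$U(x)\dA(\dO)U(-x)=\dA(\dO+x)$.

{\bf (B) Spectrum condition.} $E$ is supported in the closed forward
light cone $\overline V_+$.

{\bf (C) Vacuum.} The $U$-invariant vectors are the multiples of a
unit vector $\gO$.

{\bf (D) Reeh-Schlieder property.} $\gO$ is cyclic for $\dA(\dO)$
whenever $\dO$ is open and nonempty.
\end{quote}
For an algebra, a prime denotes the commutant. For a region $M$, the
set of points spacelike to all of $M$ is $M^c$, and $M'$ is the
interior of $M^c$. Put $\overline V:=\overline V_+\cup-\overline V_+$ and
$$xy:=x_0y_0-\vec x\cdot\vec y,\qquad\|x\|:=|x_0|+|\vec x|,\qquad
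\theta(x):=|\vec x|-|x_0|.$$
The triangle inequality gives
\begin{equation}\label{theta}
\theta(z+v)\geq\theta(v)-\|z\|=\frac{-v^2}{\|v\|}-\|z\|\qquad(v\neq0).
\end{equation}
Since $\theta>0$ characterizes spacelike vectors, it follows that for
bounded $\dO$ there is a $\rho>0$ such that $\dO'$ contains
$\{x:\,\theta(x)>\rho\}$.

Let $\dN$ be the set of lightlike vectors $k$ with $k_0=1$. They
satisfy $\|k\|=2$ and $|kx|\leq\|x\|$, and $k\ell>0$ for distinct
$k,\ell\in\dN$. Because $s\geq2$, each $k\in\dN$ has a {\em transverse
vector}, i.e., a vector $n=(0,\vec n)$ with $|\vec n|=1$ and $kn=0$.
This is the only use that will be made of the dimension.

The {\em wedges}, i.e., the Poincar\'e transforms of
$\{x:\,x_1>|x_0|\}$, and their complements are the regions
\begin{equation}\label{wedge}
W=\{x:\,kx>a,\ \ell x<b\},\qquad W'=\{x:\,kx<a,\ \ell x>b\},
\end{equation}
where $k,\ell\in\dN$, $k\neq\ell$, and $a,b\in\reals$. The data of a
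wedge $W_\nu$ are written $k_\nu,\ell_\nu,a_\nu,b_\nu$. The {\em double
cone} with tips $c$ and $d\in c+V_+$ is
\begin{equation}\label{cone}
\dO=(c+V_+)\cap(d-V_+)=\{x:\,kc<kx<kd\ \mbox{ for all }k\in\dN\}.
\end{equation}
In both cases the closure is obtained by allowing equality.

\subsection{Commutator functions and their Fourier transforms}
\label{tools}

Let $\dF$ be the space of functions $f(x)=\int e^{ipx}\,d\mu(p)$, where
$\mu$ is a finite complex Borel measure on $\overline V$. For bounded
operators $A$ and $B$, the commutator function
$$f_{A,B}(x):=\langle\gO,[A,U(x)BU(-x)]\gO\rangle$$
belongs to $\dF$, its measure being
\begin{equation}\label{measure}
\mu(\Delta)=\langle A^*\gO,E(\Delta)B\gO\rangle
-\langle B^*\gO,E(-\Delta)A\gO\rangle.
\end{equation}
Following Dyson \cite{Dys58}, one associates with $f\in\dF$ the function
$$F(x,\sigma):=\int\cos\bigl(\sigma\sqrt{p^2}\bigr)\,e^{ipx}\,d\mu(p),
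\qquad\sigma\in\reals.$$
It is bounded and continuous, and $F(x,0)=f(x)$. The integrand solves
the wave equation in $\reals^{1+(s+1)}$, so $F$ is a weak solution.

Two textbook facts will be used.
\begin{quote}
{\bf (I) Fourier uniqueness.} Let $\kappa$ be a finite complex measure
and $\phi$ a measurable map into $\reals^j$. If
$\int e^{it\cdot\phi}\,d\kappa=0$ for all $t\in\reals^j$, then the image
of $\kappa$ under $\phi$ is zero, so $\int h(\phi)\,d\kappa=0$ for every
bounded Borel function $h$.

{\bf (II) Finite propagation speed.} Let $G$ be a bounded measurable
function that vanishes at all sufficiently early times. If $G$ is a
continuous weak solution of the wave equation near the closed backward
light cone of a point $q$, then $G(q)=0$. The same holds with time
reversed.
\end{quote}
For smooth $G$, (II) is the usual energy argument (\cite{Eva},
Sect.~2.4.3). As only a compact part of the cone matters, the general
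case follows by mollifying.

The first lemma passes from zeros of $f$ beyond a hyperbola to zeros of
$F$ at its centre.

\subsubsection{Lemma}\label{hyperbola}
\begin{quote}{\it
Let $f\in\dF$, let $k,\ell\in\dN$ be distinct, and put
$T:=\{x:\,kx=\ell x=0\}$. Let $y\in\Rd$, and assume that for each
$z\in y+T$ there is an $r_0>0$ such that
$$f(z+\alpha k-\beta\ell)=0\qquad\mbox{for }\alpha,\beta>0,\
\alpha\beta>r_0^2.$$
Then $F(y,\sigma)=0$ for all $\sigma$.}
\end{quote}
{\bf Proof.} Recall the Cauchy-Schl\"omilch integral (\cite{GR},
3.325, with $\alpha=x^2$)
$$\int_0^\infty e^{-\alpha\xi-u/\alpha}\,\frac{d\alpha}{\sqrt\alpha}
=\sqrt{\frac{\pi}{\xi}}\,e^{-2\sqrt{u\xi}},\qquad\xi>0,\ u\geq0.$$
For $r,\xi,\eta>0$, the substitution $\beta=\gamma+r^2/\alpha$ turns
the following integral into a product of two of these, with $u=r^2\eta$
and $u=0$:
\begin{equation}\label{integral}
\iint\limits_{\alpha,\beta>0,\ \alpha\beta>r^2}
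\frac{e^{-\alpha\xi-\beta\eta}}{\sqrt{\alpha\beta-r^2}}\,d\alpha\,d\beta
=\pi\,\frac{e^{-2r\sqrt{\xi\eta}}}{\sqrt{\xi\eta}}.
\end{equation}
The integral converges absolutely for complex $\xi,\eta$ with positive
real parts. By analyticity the identity persists there, with the
principal root, and ${\rm Re}\sqrt{\xi\eta}>0$.

Fix $z\in y+T$. For $\delta>0$ take $\xi=\delta-i\,kp$ and
$\eta=\delta+i\,\ell p$, and write $w_\delta(p):=\sqrt{\xi\eta}$.
Integrating (\ref{integral}) against $e^{ipz}\,d\mu(p)$, one obtains
from Fubini's theorem
$$\pi\int\frac{e^{-2rw_\delta}}{w_\delta}\,e^{ipz}\,d\mu
=\iint\limits_{\alpha,\beta>0,\ \alpha\beta>r^2}
\frac{e^{-\delta(\alpha+\beta)}f(z+\alpha k-\beta\ell)}
{\sqrt{\alpha\beta-r^2}}\,d\alpha\,d\beta=0$$
for $r>r_0$. Differentiate the left hand side with respect to $r$, and
then let $\delta\to0$. Both steps are justified by
$|e^{-2rw_\delta}|\leq1$. Since $(kp)(\ell p)\geq0$ on $\overline V$,
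the result is
$$\int e^{-2rw}\,e^{ipz}\,d\mu=0\quad\mbox{for }r>r_0,\qquad
w(p):=\sqrt{(kp)(\ell p)}\geq0.$$
This integral is holomorphic for ${\rm Re}\,r>0$ and continuous for
${\rm Re}\,r\geq0$, so it vanishes for all imaginary $r$ as well.

This holds for every $z\in y+T$. By (I), the measure $e^{ipy}\,d\mu(p)$
therefore annihilates all bounded Borel functions of $(w(p),p_T)$,
where $p_T$ is the Minkowski orthogonal projection of $p$ onto $T$.
Because of $p^2=2w(p)^2/(k\ell)+p_T^2$, one such function is
$\cos(\sigma\sqrt{p^2})$.
\Halmos

\bigskip\noindent
The second lemma takes over when the two lightlike directions coincide.

\subsubsection{Lemma}\label{lines}
\begin{quote}{\it
Let $f\in\dF$ vanish in $\dO'$ and in $N+\reals k$, where $\dO$ is a
double cone, $N$ is a nonempty open set, and $k\in\dN$. Then $f=0$.}
\end{quote}
{\bf Proof.} Write $f=f_++f_-+f_0$ by splitting $\mu$ according to the
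sign of $kp$. For $z\in N$, apply (I) to the measure $e^{ipz}\,d\mu(p)$
and the map $p\mapsto kp$. This gives $f_\pm(z)=0$.

The measure of $f_\pm$ is supported in $\pm\overline V_+$. For
$v\in V_+$, the function $t\mapsto f_\pm(x\pm tv)$ thus extends
holomorphically to the upper half plane, continuously up to the real
axis. By Schwarz reflection, it is zero if it vanishes in an interval.
Hence $f_\pm$ vanishes on every timelike line that meets an open set of
its zeros. So it vanishes in $N+V_+$, and then on all lines parallel to
the time axis.

It follows that $f=f_0$, so $\mu$ is supported in
$\{p\in\overline V:\,kp=0\}=\reals k$. If $n$ is transverse to $k$, then
$f(x)=f(x+\lambda n)$ for all $\lambda$, and $x+\lambda n\in\dO'$ for
large $\lambda$.
\Halmos

\section{Results}

\subsection{The empty-intersection theorem}\label{empty}

The two lemmas allow one to combine inequalities that belong to
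different wedges.

\subsubsection{Lemma}\label{mixing}
\begin{quote}{\it
Let $f\in\dF$ vanish in $\dO'\cup W_1'\cup W_2'$, where $\dO$ is a double
cone and $W_1,W_2$ are any two wedges, possibly equal. Then $F$ vanishes
in $M\times\reals$, where
$$M:=\{x:\,k_1x<a_1,\ \ell_2x>b_2\}.$$}
\end{quote}
{\bf Proof.} One may assume $M\neq\emptyset$. Write $k:=k_1$ and
$\ell:=\ell_2$, so that $\ell_1k>0$ and $k_2\ell>0$. For a suitable
$\rho>0$, a point $x\in M$ is a zero of $f$ as soon as one of the
conditions
$$\mbox{(a)}\ \ \ell_1x>b_1,\qquad\mbox{(b)}\ \ k_2x<a_2,\qquad
\mbox{(c)}\ \ \theta(x)>\rho$$
holds, since they place $x$ in $W_1'$, $W_2'$, and $\dO'$, respectively.

{\em First case: $k\neq\ell$.} Fix $z\in M$, and consider $x=z+v$ with
$v=\alpha k-\beta\ell$ and $\alpha,\beta>0$. As $kv\leq0\leq\ell v$, one
has $x\in M$. Moreover,
$$-v^2=2\alpha\beta\,k\ell,\qquad\|v\|\leq4\max(\alpha,\beta).$$
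By (\ref{theta}), condition (c) holds if both $\alpha$ and $\beta$
exceed $m:=2(\rho+\|z\|)/(k\ell)$. If $\beta\leq m$ and $\alpha$ is
sufficiently large, (a) holds because $\ell_1k>0$. If $\alpha\leq m$ and
$\beta$ is sufficiently large, (b) holds because $k_2\ell>0$. Thus
$f(x)=0$ whenever $\alpha\beta$ is sufficiently large. Since $M+T=M$,
Lemma \ref{hyperbola} applies to every $y\in M$.

{\em Second case: $k=\ell$.} Choose a nonempty bounded open set
$N\subset M$ and a vector $n$ transverse to $k$. Consider $x=z+v$ with
$z\in N$, $v=\lambda n+tk$, $\lambda\geq1$, and $t\in\reals$. As $kv=0$,
one has $x\in M$. Since $\ell_1k>0$ and $k_2k>0$, there is an $m>0$,
independent of $z$ and $\lambda$, such that (a) holds for $t>m\lambda$
and (b) holds for $t<-m\lambda$. For $|t|\leq m\lambda$,
$$-v^2=\lambda^2,\qquad\|v\|\leq(1+2m)\lambda,$$
so (\ref{theta}) gives (c) once
$\lambda>(1+2m)(\rho+\sup_{z\in N}\|z\|)$. For such a $\lambda$, $f$
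vanishes in $N+\lambda n+\reals k$. Lemma \ref{lines} yields $f=0$,
whence $\mu=0$ and $F=0$.
\Halmos

\subsubsection{Proposition}\label{support}
\begin{quote}{\it
Let $\dO$ be a double cone, let $(W_\nu)$ be any family of wedges, and
put $K:=\overline\dO\cap\bigcap_\nu\overline W_\nu$. If $f\in\dF$
vanishes in $\dO'$ and in all $W_\nu'$, then it vanishes in $K^c$. In
particular, $f=0$ if $K$ is empty.}
\end{quote}
{\bf Proof.} With $\dO$ as in (\ref{cone}), add to the family all wedges
$\{x:\,kx>kc,\ \ell x<\ell d\}$. They contain $\dO$, so this affects
neither $K$ nor the hypothesis. The closed sets
$$C_+:=\bigcap_\nu\{x:\,k_\nu x\geq a_\nu\},\qquad
C_-:=\bigcap_\nu\{x:\,\ell_\nu x\leq b_\nu\}$$
now satisfy
$$C_+\subset c+\overline V_+,\qquad C_-\subset d-\overline V_+,\qquad
C_+\cap C_-=K.$$
A point outside $C_+\cup C_-$ violates one inequality of each kind. By
Lemma \ref{mixing}, $F$ therefore vanishes outside
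$(C_+\cup C_-)\times\reals$.

Let $G_\pm$ equal $F$ in $C_\pm\times\reals$ and zero elsewhere. Then
$G_\pm$ coincides with $F$ outside $C_\mp\times\reals$ and with zero
outside $C_\pm\times\reals$. So it is a continuous weak solution of the
wave equation in the union of these two open sets, which is the
complement of $K\times\reals$. Furthermore, $G_+$ vanishes for $x_0<c_0$,
and $G_-$ vanishes for $x_0>d_0$. If $y\in K^c$, the closed light cones
of $(y,0)$ do not meet $K\times\reals$, and (II) gives
$$f(y)=G_+(y,0)+G_-(y,0)=0.$$
\Halmos

\bigskip\noindent
To apply this to observables, one needs some room for the second
operator in the commutator. For $\eps>0$, let $P_\eps$ be the double
cone $\{x:\,\|x\|<\eps\}$. If $X$ is a wedge (\ref{wedge}) or a double
cone (\ref{cone}), relax each of its defining inequalities by $\eps$,
and call the resulting wedge or double cone $X^\eps$. From
$|kx|\leq\|x\|$ one gets $X-P_\eps\subset X^\eps$, and hence
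\begin{equation}\label{room}
P_\eps+x\subset X'\qquad\mbox{for all }x\in(X^\eps)'.
\end{equation}
As $\eps\to0$, the compact sets
$K_\eps:=\overline{\dO^\eps}\cap\bigcap_\nu\overline{W_\nu^\eps}$
decrease to $K$.

\subsubsection{Theorem (Kuckert's empty-intersection theorem)}
\label{main}
\begin{quote}{\it
Let $(W_\nu)$ be a finite or infinite family of wedges, and let $\dO$ be
a double cone. If
$\overline\dO\cap\bigcap_\nu\overline W_\nu=\emptyset$, then
$$\dA(\dO')'\cap\bigcap_\nu\dA(W_\nu')'=\complex\,\id_\dH.$$
In particular, $\bigcap_\nu\overline W_\nu=\emptyset$ implies
$\aloc\cap\bigcap_\nu\dA(W_\nu')'=\complex\,\id_\dH$.}
\end{quote}
{\bf Proof.} Let $A$ belong to the left hand side. By compactness,
$K_\eps=\emptyset$ for some $\eps>0$. For $B\in\dA(P_\eps)$, it follows
from (\ref{room}) that $f_{A,B}$ vanishes in $(\dO^\eps)'$ and in all
$(W_\nu^\eps)'$. By Proposition \ref{support}, $f_{A,B}=0$, so the
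measure (\ref{measure}) is zero.

Evaluate it on $\Delta=\overline V_+\backslash\{0\}$. By (B) and (C),
$E(-\Delta)=0$, while $E(\Delta)$ is the projection onto $\gO^\perp$.
Thus $E(\Delta)A^*\gO$ is orthogonal to $\dA(P_\eps)\gO$, and (D) gives
$A^*\gO=\lambda\gO$ for some $\lambda\in\complex$. Since $A^*$ commutes
with $\dA(\dO')$, it acts as $\lambda$ on the dense subspace
$\dA(\dO')\gO$. This proves the first statement. The second follows
because each local observable lies in $\dA(\dO')'$ for some double cone
$\dO$.
\Halmos

\subsection{The localization region of a local observable}
\label{localization}

For $A\in\aloc$, Kuckert's localization region is
$$L(A):=\bigcap\{\overline W:\,W\mbox{ a wedge},\ A\in\dA(W')'\}.$$
It is the smallest of the regions compared in Prop.~3.2.1 of
\cite{Kuc00}.

\subsubsection{Corollary}\label{nonempty}
\begin{quote}{\it
If $A\in\aloc$ is not a multiple of the identity, then $L(A)$ is
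nonempty, compact, convex, and causally complete.}
\end{quote}
{\bf Proof.} Choose a double cone $\dO$ with $A\in\dA(\dO)$, and let
$(W_\nu)$ be the family defining $L(A)$. It includes all wedges that
contain $\dO$, so $L(A)=\overline\dO\cap\bigcap_\nu\overline W_\nu$. This
set is compact, and it is nonempty by Theorem \ref{main}. The other two
properties are inherited from the closed wedges.
\Halmos

\bigskip\noindent
The Jost-Lehmann-Dyson theorem is used once more in \cite{Kuc00}, namely
in Prop.~3.2.5, which derives locality of $L$ from two further
assumptions.
\begin{quote}
{\bf (E) Wedge duality.} $\dA(W')'=\dA(W)''$ for all wedges $W$.

{\bf (F) Wedge additivity.} If $W$ is a wedge and $P$ a double cone with
$W\subset W+P$, the von Neumann algebra generated by the
$\dA(P'+x)'$, $x\in W$, contains $\dA(W)$.
\end{quote}
Proposition \ref{support} can take its place there as well. The rest of
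the following argument is Kuckert's.

\subsubsection{Proposition (Kuckert)}\label{locality}
\begin{quote}{\it
If (E) and (F) hold, local observables with spacelike separated
localization regions commute.}
\end{quote}
{\bf Proof.} Two spacelike separated open convex regions lie in $W'$ and
$W$, respectively, for some wedge $W$ (\cite{TW97}, Prop.~3.1). This
applies to small neighbourhoods of the two localization regions. By
(E), it therefore suffices to show that $L(A)\subset W'$ implies
$A\in\dA(W)'$.

Take $\dO$ and $(W_\nu)$ as in the preceding proof, choose $\eps$ with
$K_\eps\subset W'$, and put $\dB_x:=\dA(P_\eps'+x)'$. If $X$ is $\dO$ or
one of the $W_\nu$, then $A\in\dA(X)''$, so by (\ref{room}), $A$ commutes
with $\dB_x$ for $x\in(X^\eps)'$. Proposition \ref{support} now shows that
$\langle\gO,[A,B]\gO\rangle=0$ for all $B\in\dB_y$ with $y\in W$.

Suppose that $A$ commutes with $\dB_x$, and let $y\in W$ satisfy
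$\|x-y\|<\eps$. For $B\in\dB_y$ and
$C,D\in\dA((P_\eps+x)\cap(P_\eps+y))\subset\dB_x\cap\dB_y$, one finds
$$\langle C\gO,[A,B]D\gO\rangle=\langle\gO,[A,C^*BD]\gO\rangle=0.$$
By (D), $A$ commutes with $\dB_y$. Starting in $W\cap(\dO^\eps)'$, one
reaches every point of $W$ in finitely many such steps, and (F) gives
$A\in\dA(W)'$.
\Halmos

\section{Conclusion}

The empty-intersection theorem has been obtained for all $s\geq2$ from
Fourier uniqueness, one classical integral, elementary function theory
in one variable, and finite propagation speed. The geometry never
involves more than two wedges at a time. This is why no enlargement of
a union of wedges to a Jost-Lehmann-Dyson region is needed.

Several ingredients are taken from earlier work. Testing $A$ against
observables in a small double cone is the strategy of
\cite{Kuc97,Kuc00}, which builds on \cite{Lan69}, and the variable
$\sigma$ is Dyson's \cite{Dys58}. Moving far out in a transverse
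direction, as in the second case of Lemma \ref{mixing}, is done with
timelike planes in the proof of Theorem~2.1 in \cite{Kuc97}. Lemma
\ref{lines} combines the familiar separation of positive and negative
frequencies along a line (cf. the Appendix of \cite{Kuc00}) with the
argument of Reeh and Schlieder \cite{RS61}. Cutting a solution into a
retarded and an advanced part is a standard device for hyperbolic
equations.

Lemma \ref{hyperbola} is a statement of the same kind as Asgeirsson's
lemma and the double cone theorem of Borchers and Vladimirov (cf.
\cite{Ara63}); its point is that the case needed here can be read off
from (\ref{integral}). According to \cite{Kuc00}, vanishing in the
causal closure of a union of wedges, and thus the content of
Proposition \ref{support}, was established for 1+3 dimensions in
\cite{TW98}. The contribution of the present note is the short route to
this statement through Lemma \ref{mixing}.

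\begin{thebibliography}{99}

\bibitem{Ara63} Araki, H.: A generalization of Borchers' theorem, Helv.
Phys. Acta {\bf 36}, 132 (1963)

\bibitem{Dys58} Dyson, F. J.: Integral representations of causal
commutators, Phys. Rev. {\bf 110}, 1460 (1958)

\bibitem{Eva} Evans, L. C.: {\em Partial Differential Equations},
American Mathematical Society, Providence 1998

\bibitem{GR} Gradshteyn, I. S., Ryzhik, I. M.: {\em Table of Integrals,
Series, and Products}, 7th ed., Academic Press 2007

\bibitem{Haa92} Haag, R.: {\em Local Quantum Physics}, Springer, Berlin
1992

\bibitem{JL57} Jost, R., Lehmann, H.: Integral-Darstellung kausaler
Kommutatoren, Nuovo Cimento {\bf 5}, 1598 (1957)

\bibitem{Kuc97} Kuckert, B.: Borchers' commutation relations and modular
symmetries in quantum field theory, Lett. Math. Phys. {\bf 41}, 307
(1997), arXiv:hep-th/9509155

\bibitem{Kuc00} Kuckert, B.: Localization regions of local observables,
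Commun. Math. Phys. {\bf 215}, 197 (2000), arXiv:math-ph/0002040.
Statements are cited by their numbers in the arXiv version.

\bibitem{Lan69} Landau, L. J.: A note on extended locality, Commun. Math.
Phys. {\bf 13}, 246 (1969)

\bibitem{RS61} Reeh, H., Schlieder, S.: Bemerkungen zur
Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern, Nuovo Cimento
{\bf 22}, 1051 (1961)

\bibitem{TW97} Thomas, L. J., Wichmann, E. H.: On the causal structure of
Minkowski spacetime, J. Math. Phys. {\bf 38}, 5044 (1997)

\bibitem{TW98} Thomas, L. J., Wichmann, E. H.: On a class of
distributions of interest in quantum field theory, J. Math. Phys.
{\bf 39}, 1680 (1998)

\end{thebibliography}

\end{document}
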